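\documentclass[11pt,reqno]{amsart}
\usepackage[margin=32mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\kk}{\mathbf k}
\newcommand{\Aff}{\mathbb A}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\TS}{\mathbf P}
\newcommand{\Lie}{\mathcal{L}ie}
\newcommand{\sh}{^{\blacklozenge}}
\newcommand{\dd}{\mathrm d}
\newcommand{\ox}{\otimes}
\newcommand{\Hdg}{\mathrm{Hdg}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\dR}{\mathrm{dR}}
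\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\MHM}{MHM}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The unit chiral algebra on a smooth variety]{The unit chiral algebra on a smooth variety\\ in a polysimplicial model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Felder, Gui and Young proved that the dg operad of chiral operations on the shifted canonical sheaf of $\Aff^n$, in their polysimplicial model, is quasi-isomorphic to the Lie operad. We extend this theorem to every smooth variety, and we make the quasi-isomorphism explicit.

The $L_\infty$ operations act on the Cousin complex. They are given in all arities by one formula: a sum, over flags of subvarieties, of iterated residues integrated over cubes. Over $\CC$ they define a quasi-isomorphism from the Lie-infinity operad to the operad of those chiral operations which are morphisms of mixed Hodge modules. Over any field of characteristic zero they identify the Lie operad with the connective cover of the operad of derived chiral operations. Given \'etale coordinates, they restrict to the canonical sheaf and account for the homology of all its chiral operations. We show that this last statement fails for general covers.
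\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation}
On a smooth curve, the operad of chiral operations on the canonical sheaf is the Lie operad. This theorem of Beilinson and Drinfeld \cite[Theorem 3.1.5]{BD} produces the unit chiral algebra, and it holds on every curve.

In dimension $n\geq2$ the diagonal is no longer a divisor, and sections with singularities along it have to be understood in the derived sense. Francis and Gaitsgory \cite{FG} developed the theory in that generality using $\infty$-categories. To compute, one wants complexes and formulas. Felder, Gui and Young \cite{FGY} supplied a dg model on $\Aff^n$, the \emph{polysimplicial model}, and proved that there is a quasi-isomorphism
\begin{equation}\label{eq:FGY}
\Lie_\infty\xrightarrow{\ \sim\ }\cP^{ch}_{\Aff^n}
\end{equation}
to the dg operad of chiral operations on $\omega_{\Aff^n}[n-1]$.

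This leaves two gaps compared with the case of curves. The variety has to be $\Aff^n$. Also, the map \eqref{eq:FGY} comes from a lifting argument: beyond the bracket, only the ternary operation in dimension two is written down. Our purpose is to close both gaps.

\subsection{Overview}
Let $X$ be a smooth, separated, geometrically connected variety of dimension $n\geq1$ over a field $\kk$ of characteristic zero.

\subsubsection*{Chiral operations on $X$}
Cover the complement of the diagonal in $X\times X$, near the diagonal, by finitely many open sets $W_r$ with affine inclusion maps. Attach a simplex with vertices $r$ to each pair of marked points. Polynomial forms on the product of these simplices, with poles controlled by the $W_r$, make up a dg algebra $\TS^I$ on $X^I$. Every complex $M$ of right $\D_X$-modules then has a dg operad of chiral operations
\[
\cP^{ch}_X[M](I)=\Hom^\bullet_{\D}\bigl(\TS^I\ox M^{\boxtimes I},\,\Delta_*M\bigr).
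\]
For $X=\Aff^n$ and $W_r=\{z^r_1\neq z^r_2\}$ this is the operad of \cite{FGY}.

\subsubsection*{The unit chiral algebra}
Put $\omega\sh_X=\omega_X[n-1]$, and let $\K\sh_X$ be its Cousin resolution. We define operations on $\K\sh_X$ by a formula of the shape
\[
\mu_I(\alpha\ox\kappa)=\sum_{F=(y_0,\dots,y_N)}\pm\int_{[0,1]^{N-1}}\mathrm{Res}_F\bigl(\Phi_F^*\alpha\cdot\kappa\bigr).
\]
The sum is over flags of subvarieties of $X^I$ which start in the configuration space and end in the small diagonal. The map $\Phi_F$ from the cube to the polysimplex is polynomial, with rational coefficients. It records the order in which the flag leaves the sets $W_r$. Our main result is as follows.

\begin{thm*}[Theorems \ref{thm:flag} and \ref{thm:main}]
For every $X$ and every cover, the $\mu_I$ define a map of dg operads $\Lie_\infty\to\cP^{ch}_X[\K\sh_X]$. It induces the following quasi-isomorphisms.
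\begin{enumerate}[(1)]
\item For $\kk=\CC$, a quasi-isomorphism $\Lie_\infty\xrightarrow\sim\cP_X^{\Hdg}$ over $\QQ$, to the suboperad of operations which are morphisms of mixed Hodge modules.
\item For any $\kk$, a quasi-isomorphism $\Lie_\infty\xrightarrow\sim\tau_{\leq0}\cP^{\der}_X$, where $\cP_X^{\der}$ is the operad of derived chiral operations.
\item For $X$ \'etale over $\Aff^n$, with the coordinate cover, a quasi-isomorphism $\Lie_\infty\xrightarrow\sim\cP^{ch}_X[\omega\sh_X]$.
\end{enumerate}
\end{thm*}

Taking $X=\Aff^n$ in (3) gives a new proof of \eqref{eq:FGY}, together with a closed formula for the map in all dimensions and arities.

\subsubsection*{Limits of the statement}
One might hope for (3) with an arbitrary cover, or for (2) without the truncation. Both are false. In \S\ref{sec:counter} we add one open set to the coordinate cover for $\Aff^4$ and find a new homology class. This bears out a caution in \cite{FGY} that \eqref{eq:FGY} may depend on the model. We also show that $H^\bullet(\cP^{\der}_{\Aff^n}(k))$ has dimension $k!$, whereas $\Lie(k)$ has dimension $(k-1)!$. Part (1) holds for all complex $X$ and all covers, with no truncation.

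We do not compute the homology of the whole of $\cP^{ch}_X[\K\sh_X]$. Nor do we prove an equivalence between homotopy chiral algebras in this model and the $\infty$-category of \cite{FG}.

\subsection{Relation to earlier work}
The model, the operad structure and the pairing of residues with products of propagators are adapted from \cite{FGY}. Homotopy chiral algebras were introduced by Malikov and Schechtman \cite{MS}. On $\CC^n$, Gui, Wang and Williams \cite{GWW} constructed all the operations of the unit chiral algebra in the Jouanolou model, as Feynman integrals. Li, Yang and Zhou \cite{LYZ} study the formality of related dg algebras for $\mathbb R^{n'}\times\CC^n$. These explicit constructions concern flat space. On a general $X$ the unit exists abstractly in the setting of \cite{FG}. What is new here is its realization by strict operations, the formula for them, and the determination of the operads above.

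Summing residues over flags goes back to Parshin. The closest precedents for our formula are the Thom--Sullivan adeles of H\"ubl and Yekutieli \cite{HY} and Yekutieli's action of adeles on the residue complex \cite{Ye}. In particular the map $\nu$ of \S\ref{sec:prop} is a variant of that action. Our cubes are modelled on those of Adams's cobar construction \cite{Ad}. The resolution in \S\ref{sec:OS} is of a kind used by Getzler \cite{Ge}, the spectral sequence in \S\ref{sec:der} is a relative of Totaro's \cite{To}, and the filtration argument in \S\ref{sec:etale} extends the one in \cite[\S3.1]{BD}.

\subsection{Notations}
\begin{enumerate}[-]
\item Gradings are cohomological and the Koszul sign rule is in force.
\item $\D$-modules are quasi-coherent, and are right modules unless we say otherwise. Tensor products of sheaves are over $\cO$.
\item $I$ is a nonempty finite set and $k=|I|$. An \emph{edge} is a two-element subset of $I$.
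\item $j:\Conf_I(X)\to X^I$ is the open embedding. The letter $\Delta$ denotes both the small diagonal and its embedding.
\item $\Delta_e\subset X^I$ is the diagonal belonging to an edge $e$. For a partition $\pi$ of $I$ into $|\pi|$ blocks, $\Delta_\pi\cong X^{|\pi|}$ is the corresponding diagonal.
\item For $\emptyset\neq S\subseteq I$, the set $I/S$ is obtained by collapsing $S$ to a point, and $\Delta_S:X^{I/S}\to X^I$ is the diagonal embedding.
\end{enumerate}

\section{A polysimplicial model on a smooth variety}

\subsection{Covers}
\begin{defn}
A \emph{cover} is a finite family $(W_r)_{r\in R}$ of nonempty open subsets of $X^2\setminus\Delta$ such that each $W_r$ is stable under exchange of the factors, each inclusion $W_r\to X^2$ is an affine morphism, and $V=\Delta\cup\bigcup_rW_r$ is open in $X^2$.
\end{defn}

Covers exist. Write $X$ as a finite union of affine open sets $U$, choose finitely many generators $f$ of each algebra $\cO(U)$, and take the nonempty sets $\{(x,x')\in U^2:f(x)\neq f(x')\}$. If $z=(z^1,\dots,z^n):X\to\Aff^n$ is \'etale, the sets $W_r=\{z^r_1\neq z^r_2\}$ also form a cover, because $\Delta$ is open and closed in $X\times_{\Aff^n}X$. We call it the \emph{coordinate cover}.

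Fix a cover. For an edge $e$ let $p_e:X^I\to X^2$ be the projection; by symmetry the order of the two factors will not matter. The set $V_I=\bigcap_ep_e^{-1}(V)$ is an open neighbourhood of $\Delta$. Maps into a module supported on $\Delta$, derived or not, may be computed after restriction to any such neighbourhood. We shall therefore restrict to $V_I$ without comment.

\subsection{The model $\TS$}
For $\emptyset\neq T\subseteq R$ let $W_T=\bigcap_{r\in T}W_r$, and let $\cO_T$ be the direct image of $\cO_{W_T}$ on $X^2$. Let
$\triangle_T=\Spec\kk[u^r]_{r\in T}/(\sum_r u^r-1)$,
regarded as a face of $\triangle_R$, and let $\Omega(\triangle_T)$ be its algebra of polynomial forms. Define
\begin{gather*}
\TS=\bigl\{\alpha\in\cO_R\ox_\kk\Omega(\triangle_R)\ :\ \alpha|_{\triangle_T}\in\cO_T\ox_\kk\Omega(\triangle_T)\text{ for all }T\bigr\},\\
\TS_e=p_e^*\TS,\qquad \TS^I=\bigotimes_e\TS_e .
\end{gather*}
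These are dg commutative algebras in left $\D$-modules. Their differential $\dd_\TS$ is the de Rham differential of the simplices. For the coordinate cover of $\Aff^n$, the algebra $\TS^I$ is the polysimplicial model, by \cite[\S2.3]{FGY}.

\begin{lem}\label{lem:model}
Let $\Omega(\triangle_T,\partial)$ denote the forms which vanish on all proper faces of $\triangle_T$.
\begin{enumerate}[(1)]
\item As a graded $\D$-module, $\TS\cong\bigoplus_T\cO_T\ox_\kk\Omega(\triangle_T,\partial)$.
\item For a bounded complex $A$ of $\D$-modules on $V_I$, the map $A\to\TS^I\ox A$ represents $A\to Rj_*j^*A$.
\end{enumerate}
\end{lem}

\begin{proof}
Compatible polynomial forms on a union of faces extend to the simplex \cite[\S10]{FHT}. So we can choose linear maps $E_T:\Omega(\triangle_T,\partial)\to\Omega(\triangle_R)$, defined over $\QQ$, such that $E_T\beta$ restricts to $\beta$ on $\triangle_T$ and to zero on each face not containing $\triangle_T$. Subtracting such extensions from a section of $\TS$, in order of increasing $|T|$, proves (1).

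Integration over the faces maps $\TS$ to the \v Cech complex of the $W_r$. Filter both sides by $|T|$. On graded pieces we get $\cO_T$ tensored with the homotopy equivalence $\Omega(\triangle_T,\partial)\to\kk[1-|T|]$. The map therefore remains a quasi-isomorphism after tensoring with any complex. Since the inclusions of the $W_T$ are affine, the \v Cech complex computes the derived direct image from $V\setminus\Delta$. Applying this to one edge at a time gives (2).
\end{proof}

By (1), $\TS^I$ is a direct sum of structure sheaves of the open sets $\bigcap_ep_e^{-1}W_{T_e}$. In particular it is flat. A section of $\TS^I$ is a form on the polysimplex $\prod_e\triangle_R$, with rational functions as coefficients. Its restriction to the face $\prod_e\triangle_{T_e}$ is regular on $\bigcap_ep_e^{-1}W_{T_e}$.

\subsection{The chiral operad}\label{sec:operad}
For a bounded complex $M$ of $\D_X$-modules put
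\[
\cP^{ch}_X[M](I)=\Hom^\bullet_{\D_{X^I}}\bigl(\TS^I\ox M^{\boxtimes I},\Delta_*M\bigr).
\]
Given $S\subseteq I$, write $\TS^I=\TS^{\out}\ox\TS^S$, where $\TS^{\out}$ is the product over the edges not contained in $S$. Such an edge $e$ has an image $\bar e$ in $I/S$, and $\Delta_S^*\TS_e=\TS_{\bar e}$. The projection formula and the product of $\TS$ give a $\D$-linear map
\[
c_S:\ \TS^{\out}\ox\Delta_{S*}M^{\boxtimes I/S}
=\Delta_{S*}\bigl(\Delta_S^*\TS^{\out}\ox M^{\boxtimes I/S}\bigr)
\longrightarrow\Delta_{S*}\bigl(\TS^{I/S}\ox M^{\boxtimes I/S}\bigr).
\]
The partial composition of operations $\psi$ and $\varphi$, indexed by $I/S$ and $S$, is
\[
\psi\circ_S\varphi=\Delta_{S*}(\psi)\circ c_S\circ\bigl(\id\ox(\varphi\boxtimes\id)\bigr).
\]
In an iterated composition, each factor $\TS_e$ is restricted to a diagonal and multiplied with the other factors lying over the same edge. The result does not depend on the order of the steps, since $\TS$ is associative and commutative. Thus $\cP^{ch}_X[M]$ is a dg operad, exactly as in \cite[\S4]{FGY}.

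Shifting $M$ suspends the operad. So a map $\Lie_\infty\to\cP^{ch}_X[M[-1]]$ amounts to a family of degree one elements $\mu_I\in\cP^{ch}_X[M](I)$, for $|I|\geq2$, which is natural in bijections of $I$ and satisfies
\begin{equation}\label{eq:Linf}
\mu_I\circ\dd_\TS+\sum_{\emptyset\neq S\subseteq I}\mu_{I/S}\circ_S\mu_S=0 .
\end{equation}
Here $\mu_S$ for a one-element set $S$ means the differential of $M$; compare \cite[\S10.1]{LV}.

\section{Main result: the flag formula and the homology of the chiral operad}

\subsection{The Cousin complex}\label{sec:cousin}
Let $Y$ be a smooth variety of dimension $m$. For a point $y$ of the scheme $Y$ whose closure has dimension $d$, let $\K(y)$ be the local cohomology module $H^{m-d}_y(\omega_Y)$. We regard it as a constant sheaf on $\overline{\{y\}}$ and place it in degree $-d$. The Cousin complex $\K_Y=\bigoplus_y\K(y)$ has the following standard properties; see Appendix \ref{app}.
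\begin{enumerate}[(K1)]
\item It is a resolution of $\omega_Y[m]$ by $\D$-modules which are injective over $\cO_Y$. Each $\K(y)$ is an $\cO_{Y,y}$-module. The differential $\delta$ is a locally finite sum of \emph{residues} $\delta_{y'y}:\K(y)\to\K(y')$, where $y'$ has codimension one in $\overline{\{y\}}$. The map $\delta_{y'y}$ is $\cO_{Y,y'}$-linear.
\item If $i:Y'\to Y$ is a smooth closed subvariety, $i_*\K_{Y'}$ is the subcomplex $\bigoplus_{y\in Y'}\K(y)$.
\item There are external products $\times:\K_Y\boxtimes\K_{Y'}\to\K_{Y\times Y'}$. They are quasi-isomorphisms, associative, graded commutative and compatible with (K2). The image of $\K(y)\boxtimes\K(y')$ lies in the sum of the $\K(w)$ with $w$ projecting to $y$ and to $y'$.
\end{enumerate}
Write $\K=\K_X$. Then $\K\sh_X=\K[-1]$ resolves $\omega\sh_X=\omega_X[n-1]$.

\subsection{The flag formula}
Let $|I|\geq2$ and $Y=X^I$. For $y\in V_I$ and an edge $e$ put
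\[
T_e(y)=\{r\in R:p_e(y)\in W_r\}.
\]
This set is empty exactly when $y\in\Delta_e$. Otherwise let $b_e(y)$ be the barycentre of $\triangle_{T_e(y)}$.

A \emph{flag} of length $N$ is a sequence $F=(y_0,\dots,y_N)$ of points of $V_I$ such that each $y_a$ has codimension one in $\overline{\{y_{a-1}\}}$. It is \emph{admissible} if $y_0\in\Conf_I(X)$ and $y_N\in\Delta$. For a flag with $y_0\notin\Delta_e$, define points of $\triangle_R$ depending on parameters $t_1,t_2,\dots$ by
\begin{equation}\label{eq:recursion}
u_e^{(0)}=b_e(y_0),\qquad
u_e^{(a)}=\begin{cases}(1-t_a)\,u_e^{(a-1)}+t_a\,b_e(y_a)&\text{if }y_a\notin\Delta_e,\\ u_e^{(a-1)}&\text{if }y_a\in\Delta_e.\end{cases}
\end{equation}
Let $\square^{N-1}$ be the cube with coordinates $t_1,\dots,t_{N-1}$. For admissible $F$ set
\[
\Phi_F=\bigl(u_e^{(N-1)}\bigr)_e:\ \square^{N-1}\longrightarrow\prod_e\triangle_R .
\]
The sets $T_e(y_a)$ decrease along the flag, so $\Phi_F$ lands in the face $\prod_e\triangle_{T_e(y_0)}$. Hence for $\alpha\in\TS^I$ the coefficients of $\Phi_F^*\alpha$ are regular at $y_0$, and they act on $\K(y_0)$.

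Let $J_a$ be the odd operator on polynomial forms which integrates out $t_a$. That is, for $\beta$ not involving $\dd t_a$, we put $J_a\beta=0$ and $J_a(\dd t_a\wedge\beta)=\int_0^1\beta\,\dd t_a$. Write $\delta_a=\delta_{y_ay_{a-1}}$. Both operators act on $\Omega(\square^{N-1})\ox_\kk\K_Y$ with Koszul signs.

\begin{defn}
For $\alpha\in\TS^I$ and $\kappa\in\K^{\boxtimes I}$, let $\kappa_y\in\K(y)$ be the components of the image of $\kappa$ in $\K_Y$. Define
\begin{equation}\label{eq:mu}
\mu_I(\alpha\ox\kappa)=\sum_{F\text{ admissible}}\delta_N\,J_{N-1}\,\delta_{N-1}\cdots J_1\,\delta_1\bigl(\Phi_F^*\alpha\cdot\kappa_{y_0}\bigr).
\end{equation}
\end{defn}

The sum is finite. Indeed only finitely many $\kappa_{y_0}$ are nonzero. For each $y_0$, the coefficients of all the $\Phi_F^*\alpha$ lie in one finite-dimensional space of functions. Finally, an element of $\K(y_0)$ has nonzero iterated residue along only finitely many flags. Each term of \eqref{eq:mu} is $\D$-linear of degree one, and takes values in $\Delta_*\K$ by (K2). No ordering of $I$ has been used. Thus $\mu_I$ is a symmetric element of $\cP^{ch}_X[\K](I)$.

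\begin{thm}\label{thm:flag}
The operations \eqref{eq:mu} satisfy \eqref{eq:Linf}. They therefore define a map of dg operads $\Lie_\infty\to\cP^{ch}_X[\K\sh_X]$.
\end{thm}
\begin{proof}
See \S\ref{sec:coherence}.
\end{proof}

\begin{rem}
For any closed subset $Z\subset X$, the operations visibly preserve $\bigoplus_{x\in Z}\K(x)$. So the shifted dualizing complex of a singular subvariety is a homotopy chiral algebra too.
\end{rem}

\subsection{Hodge operations}\label{sec:defHodge}
Let $\kk=\CC$, and let $\MHM(Y)$ be Saito's category of algebraic mixed Hodge modules \cite{Sa}. Passing to the underlying $\D$-module is exact and faithful, also on ind-objects. If $i:U\to Y$ is a locally closed embedding, with $U$ smooth and affine of pure dimension $d$, put
\[
[U]=i_*\QQ^H_U(d)[d]\in\MHM(Y).
\]
Its underlying $\D$-module is $i_*\omega_U$. The module $\K(y)$ is the colimit of the $[U]$ over the smooth affine dense open subsets $U$ of $\overline{\{y\}}$. The residues are boundary maps of localization triangles, and (K2) and (K3) come from the trace and K\"unneth maps. All of these are thus morphisms of ind-mixed Hodge modules.

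By Lemma \ref{lem:model}(1), $\TS^I\ox\K^{\boxtimes I}$ is a direct sum of localizations of $\K^{\boxtimes I}$ along affine open embeddings. We use forms with rational coefficients for the multiplicity spaces. It is then a complex of ind-mixed Hodge modules. Let
\[
\cP_X^{\Hdg}(I)\subset\cP^{ch}_X[\K\sh_X](I)
\]
be the $\QQ$-subspace of operations which are morphisms of ind-mixed Hodge modules in each degree. External products, affine localization, closed direct images and base change between them are all available in $\MHM$, and so is permutation of factors \cite{MSS}. Hence $\cP^{\Hdg}_X$ is a dg suboperad over $\QQ$.

\subsection{Derived operations}
Let $\Theta$ be the tangent sheaf of $X$ and let
\[
\varepsilon:\ \M=\K\ox{\textstyle\bigwedge^{\bullet}}\Theta\ox\D_X\longrightarrow\K
\]
be the Spencer resolution. It is a bounded complex whose terms are induced from injective $\cO$-modules. Put $\cP_X^{\der}=\cP^{ch}_X[\M[-1]]$. We show in \S\ref{sec:der} that
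\begin{equation}\label{eq:der}
\cP^{\der}_X(I)\simeq\RHom_{\D_{X^I}}\bigl(Rj_*j^*(\omega\sh_X)^{\boxtimes I},\Delta_*\omega\sh_X\bigr),
\end{equation}
which explains the name.

\subsection{The main theorem}
\begin{thm}\label{thm:main}
Let $X$ be a smooth, separated, geometrically connected variety of dimension $n\geq1$, with any cover.
\begin{enumerate}[(1)]
\item If $\kk=\CC$, the operations \eqref{eq:mu} define a quasi-isomorphism of dg operads over $\QQ$,
\[
\Lie_\infty\xrightarrow{\ \sim\ }\cP_X^{\Hdg}.
\]
\item For any $\kk$, they lift along $\varepsilon$ to operations on $\M[-1]$, and these define a quasi-isomorphism
\[
\Lie_\infty\xrightarrow{\ \sim\ }\tau_{\leq0}\cP_X^{\der}.
\]
If $X$ is not proper, then moreover
\begin{equation}\label{eq:poincare}
\sum_i\dim H^i\bigl(\cP^{\der}_X(k)\bigr)\,t^i=\Bigl(\sum_i\dim H^i_{\dR}(X)\,t^i\Bigr)\prod_{\ell=1}^{k-1}\bigl(\ell+t^{2n-1}\bigr).
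\end{equation}
\item If $X$ is \'etale over $\Aff^n$ and the cover is the coordinate cover, they preserve $\omega\sh_X\subset\K\sh_X$ and define a quasi-isomorphism
\[
\Lie_\infty\xrightarrow{\ \sim\ }\cP^{ch}_X[\omega\sh_X].
\]
\end{enumerate}
\end{thm}

The proof has two halves. In \S\ref{sec:prop} we show that $\Lie(k)$ injects into the homology. In \S\ref{sec:main} we show, in each case, that the homology in question has dimension at most $(k-1)!$.

\section{Proof of the coherence relations}\label{sec:coherence}

In this section we prove Theorem \ref{thm:flag}. It suffices to check \eqref{eq:Linf} on the stalk at a point of $\Delta$. All points of $Y=X^I$ below are generizations of that point.

\subsection{Stokes' formula}
Let $\dd$ be the de Rham differential of the cube, and let $\ev_{a,s}$ be restriction to the face $t_a=s$. We have $\dd J_a+J_a\dd=\ev_{a,1}-\ev_{a,0}$, and $\dd$ anticommutes with $\delta_a$. Hence
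\begin{equation}\label{eq:stokes}
(J_a\delta_a)\,\dd-\dd\,(J_a\delta_a)=(\ev_{a,0}-\ev_{a,1})\,\delta_a .
\end{equation}
Once all the variables have been integrated out, $\dd$ acts by zero. Therefore
\[
\mu_I\circ\dd_\TS=\sum_F\sum_{a=1}^{N-1}\bigl(B^0_{F,a}-B^1_{F,a}\bigr),
\]
where $B^s_{F,a}$ is the $F$-term of \eqref{eq:mu} with $J_a$ replaced by $\ev_{a,s}$.

On the face $t_a=0$, the $a$-th step of \eqref{eq:recursion} does nothing. So the restriction of $\Phi_F$ does not depend on $y_a$, and neither does admissibility. If we fix the other points of the flag and sum over $y_a$, we obtain a component of $\delta^2=0$. Thus the terms $B^0_{F,a}$ cancel. It remains to prove that
\begin{equation}\label{eq:goal}
\sum_{F,a}B^1_{F,a}=\sum_S\mu_{I/S}\circ_S\mu_S .
\end{equation}

\subsection{Cutting a flag}
Call $F'=(y_0,\dots,y_a)$ the \emph{head} and $F''=(y_a,\dots,y_N)$ the \emph{tail}. Let $\pi$ be the partition of $I$ in which $i$ and $i'$ share a block exactly when $y_a\in\Delta_{\{i,i'\}}$. We treat each $\pi$ separately. An edge is \emph{inner} if it lies in a block, and \emph{outer} otherwise.

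For an inner edge, the recursion \eqref{eq:recursion} is constant from step $a$ on. So $u_e$ depends only on the head and on $t_1,\dots,t_{a-1}$. For an outer edge, $t_a=1$ gives $u_e^{(a)}=b_e(y_a)$. So $u_e$ depends only on the tail and on $t_{a+1},\dots,t_{N-1}$. Let $\Phi'$ and $\Phi''$ be the resulting maps to the inner and outer simplices.

By $\cO$-linearity we may take $\alpha=\alpha_{\out}\prod_B\alpha_B$ and $\kappa=\boxtimes_B\kappa_B$. Here $B$ runs over the blocks, $\alpha_B\in\TS^B$, $\kappa_B\in\K^{\boxtimes B}$, and $\alpha_{\out}$ involves only outer edges. The coefficients of $\Phi''^*\alpha_{\out}$ are regular at $y_a$, so by (K1) they commute with $\delta_1,\dots,\delta_a$. We get
\begin{equation}\label{eq:cut}
B^1_{F,a}(\alpha\ox\kappa)=(-1)^{|\alpha_{\out}|}\,\delta_NJ_{N-1}\cdots J_{a+1}\delta_{a+1}\bigl(\Phi''^*\alpha_{\out}\cdot h_{F'}\bigr),
\end{equation}
where
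\[
h_{F'}=\delta_aJ_{a-1}\cdots J_1\delta_1\Bigl(\Phi'^*\bigl({\textstyle\prod_B}\alpha_B\bigr)\cdot\kappa_{y_0}\Bigr).
\]
Let $h_\pi\in\K_Y$ be the sum of the $h_{F'}$ over all flags $F'$ of positive length which end on $\Delta_\pi$ and start outside $\Delta_e$ for every inner edge $e$. For a given tail, the sum over the heads attached to it is the component of $h_\pi$ at the first point of the tail. (A generization of that point lies on no outer diagonal, so the full flag is automatically admissible.)

\subsection{The sum over heads}
\begin{lem}\label{lem:head}
If $\pi$ is discrete, then $h_\pi=\delta\kappa$. If $\pi$ has exactly one block $S$ with $|S|\geq2$, then $h_\pi$ is the image in $\K_Y$ of $(\mu_S\boxtimes\id)(\alpha_S\ox\kappa)$. In all other cases $h_\pi=0$.
\end{lem}

\begin{proof}
Write $Y=\prod_BX^B$, and group the flags $F'$ of length $a$ according to the sequences of their projections to the factors. The map $\Phi'$, and the conditions on the endpoints, depend only on these projections. The coefficients of $\Phi'^*\alpha_B$ are functions on $X^B$. So within a group we are applying residues to external products, and summing over all points with prescribed projections.

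By (K3), $\delta$ obeys the Leibniz rule on external products. The sum over a group therefore vanishes unless, at each step, exactly one projection moves, and it moves by codimension one. In that case the iterated residue is, up to the Koszul sign, the external product of the iterated residues in the factors. Let $N_B$ be the number of steps at which $B$ moves, so that $\sum_BN_B=a$. Every block with $|B|\geq2$ moves, since it starts off the diagonals of $X^B$ and ends on the small one.

Consider such a block. Let $q_0,\dots,q_{N_B}$ be the distinct points visited in $X^B$, and look at \eqref{eq:recursion} for the edges in $B$. The steps at which the projection is $q_0$ have no effect, since they move $b_e(q_0)$ towards itself. The steps at which it is $q_{N_B}$ have no effect either. For $0<m<N_B$, the steps $c$ at which it is $q_m$ combine into one step with parameter $1-\prod_c(1-t_c)$. Hence the $B$-component of $\Phi'$ factors through an affine space of dimension $N_B-1$.

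One-element blocks have no edges. It follows that $\Phi'$ factors through an affine space of dimension at most $a-g$, where $g$ is the number of moving blocks. But $h_{F'}$ involves only the component of form degree $a-1$. So only groups with $g=1$ contribute. Let $S$ be the moving block; all the other blocks then have one element.

If $|S|\geq2$, the projected flags are the admissible flags of $X^S$, and the sum is \eqref{eq:mu} for $S$, times the remaining factors of $\kappa$. If $|S|=1$, then $\pi$ is discrete and there are no inner edges. Only $a=1$ contributes, and the sum is $\delta\kappa$.
\end{proof}

\subsection{The sum over tails}
We insert Lemma \ref{lem:head} into \eqref{eq:cut}. The sign there is the Koszul sign for moving an odd operation past $\alpha_{\out}$.

If $\pi$ is discrete, the tails are the admissible flags of $Y$. We obtain $\mu_I$ composed with the differential of $\K^{\boxtimes I}$. This is the sum of the terms of \eqref{eq:goal} with $|S|=1$.

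If $\pi$ has a single block, there are no outer edges, and only tails of length one contribute. We obtain $\delta\circ\mu_I$, which is the term $S=I$.

Finally, let $S\neq I$ be the only block with more than one element. The tails are the admissible flags of $X^{I/S}$, embedded by $\Delta_S$. For an outer edge $e$, the $e$-component of $\Phi''$ is the $\bar e$-component of the map attached to the tail in $X^{I/S}$. The sum over tails defines a $\D$-linear map
\[
\TS^{\out}\ox\Delta_{S*}\K^{\boxtimes I/S}\longrightarrow\Delta_*\K .
\]
Its source is generated over $\D$ by the sections $\alpha_{\out}\ox m$ with $m\in\K^{\boxtimes I/S}$. Such an $m$ is killed by the ideal of $\Delta_S$, so the coefficients of $\alpha_{\out}$ act on it through their restrictions to $\Delta_S$. On these sections the map therefore agrees with $\Delta_{S*}(\mu_{I/S})\circ c_S$, and hence it agrees everywhere. We obtain $\mu_{I/S}\circ_S\mu_S$.

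This proves \eqref{eq:goal} and Theorem \ref{thm:flag}.\qed

\section{Propagators and iterated brackets}\label{sec:prop}

Write $\mu_2$ for the binary operation. We first identify it on cohomology.

\begin{lem}\label{lem:connecting}
The map $\mu_2$ induces a surjection of sheaves
\[
\mathcal H^{-n-1}\bigl(\TS\ox\K^{\boxtimes2}\bigr)\longrightarrow\mathcal H^{-n}(\Delta_*\K)=\Delta_*\omega_X .
\]
\end{lem}

\begin{proof}
On $V$, let $\overline\K=\K_V/\Delta_*\K$. This is $j_*j^*\K_V$, which equals $Rj_*j^*\K_V$ because the terms of $\K_V$ are flasque. Define $\nu:\TS\ox\K_V\to\overline\K$, of degree zero, by
\[
\nu(\alpha\ox\kappa)=\sum(J_N\delta_N)\cdots(J_1\delta_1)\bigl((u^{(N)})^*\alpha\cdot\kappa_{y_0}\bigr).
\]
The sum is over all flags in $V\setminus\Delta$ of length $N\geq0$, and $u^{(N)}$ is given by \eqref{eq:recursion}.

We compute $\nu\circ\dd_\TS$ using \eqref{eq:stokes}. The faces $t_a=0$ with $a<N$ cancel as before, and the faces $t_N=0$ give $\delta\nu$. On a face $t_a=1$ the map $u^{(N)}$ is independent of $t_1,\dots,t_{a-1}$. So only $a=1$ contributes, and it gives $-\nu\delta$. Thus $\nu$ is a chain map. Also $\nu(1\ox\kappa)$ is the class of $\kappa$. By Lemma \ref{lem:model}(2), $\nu$ is a quasi-isomorphism.

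In \eqref{eq:mu} for two points, a flag with $y_{N-1}\in\Delta$ contributes nothing, as $\Phi_F$ is then independent of $t_{N-1}$. Hence $\mu_2$ is $\nu$ followed by the component of $\delta$ from $V\setminus\Delta$ to $\Delta$. That component induces the connecting map of
\[
0\to\Delta_*\K\to\K_V\to\overline\K\to0 .
\]
The connecting map is onto $\mathcal H^{-n}(\Delta_*\K)$, because $\K_V$ has cohomology only in degree $-2n$.
\end{proof}

Fix a closed point $x\in X$ and a generator $v$ of $\omega_X[n]\subset\K$ near $x$. We work in stalks at the corresponding points of the small diagonals. As $\TS$ is flat, the lemma provides a cocycle $P\in\TS$ of degree $n-1$ with
\[
\mu_2(P\ox v\boxtimes v)=v\in\omega_X[n]\subset\Delta_*\K .
\]
This holds on the nose, since $\Delta_*\K$ vanishes below degree $-n$. We call $P$ a \emph{propagator}. On the other hand $\mu_2(1\ox v\boxtimes v)=0$, since $v\times v$ is a $\delta$-cycle.

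\begin{prop}\label{prop:lower}
The $(k-1)!$ iterates of $\mu_2$ corresponding to the brackets
\[
[\cdots[[x_1,x_{\sigma(2)}],x_{\sigma(3)}],\dots,x_{\sigma(k)}],\qquad\sigma\text{ a permutation of }\{2,\dots,k\},
\]
induce $\kk$-linearly independent maps $\mathcal H(\TS^I\ox\K^{\boxtimes I})\to\mathcal H(\Delta_*\K)$.
\end{prop}

\begin{proof}
For a tree $\Gamma$ with vertex set $I$ and oriented edges, let $P_\Gamma=\prod_{e\in\Gamma}p_e^*P$. Then $P_\Gamma\ox v^{\boxtimes I}$ is a cocycle. Apply $\mu_2$ to an edge $e$, followed by $c_e$. If $e\notin\Gamma$ we get zero. If $e\in\Gamma$ we get $\pm P_{\Gamma/e}\ox v^{\boxtimes I/e}$, and $\Gamma/e$ is again a tree.

Take for $\Gamma$ the path $1,\tau(2),\dots,\tau(k)$. By induction, the bracket labelled by $\sigma$ sends this cocycle to $\pm v$ if $\sigma=\tau$, and to zero otherwise.
\end{proof}

These brackets form a basis of $\Lie(k)=H^\bullet(\Lie_\infty(k))$, and an exact operation induces zero on cohomology sheaves. So once the three maps in Theorem \ref{thm:main} have been constructed, they are injective on homology.

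\section{Proof of the main theorem}\label{sec:main}

\subsection{A resolution by diagonals}\label{sec:OS}
We recall the following facts about the Orlik--Solomon algebra of the braid arrangement \cite[\S3.1]{OT}. It is a direct sum $\bigoplus_\pi A_\pi$ over the partitions of $I$, and
\[
\dim A_\pi=\prod_{B\in\pi}(|B|-1)!\,.
\]
It has a differential $\partial$, which maps $A_\pi$ to the sum of the $A_{\pi'}$ with $\pi'$ obtained by splitting a block of $\pi$ in two. For every non-discrete partition $\rho$, the sum of the $A_\pi$ over all $\pi$ refining $\rho$ is acyclic.

\begin{lem}\label{lem:OS}
On $V_I$, the complex $\TS^I\ox\K^{\boxtimes I}$ is quasi-isomorphic to
\begin{equation}\label{eq:OS}
\bigoplus_\pi A_\pi\ox_\kk\K_{\Delta_\pi}[k-|\pi|],
\end{equation}
with differential given by $\delta$, and by $\partial$ tensored with the inclusions of {\rm(K2)}. In particular its cohomology sheaves have finite length. Their composition factors are direct images of the $\omega_{\Delta_\pi}$, and $\Delta_*\omega_X$ occurs at most $(k-1)!$ times in total.
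\end{lem}

\begin{proof}
By Lemma \ref{lem:model} and (K3), $\TS^I\ox\K^{\boxtimes I}\simeq j_*j^*\K_Y=\bigoplus_{y\in\Conf_I(X)}\K(y)$. The complex \eqref{eq:OS} maps onto this. Consider only the differential $\partial$. It preserves the summand belonging to each point $y$. That summand is $\K(y)$ tensored with the sum of the $A_\pi$ for which $y\in\Delta_\pi$, so it is acyclic unless $y\in\Conf_I(X)$. The complexes are bounded, and the first claim follows. For the rest, filter \eqref{eq:OS} by $|\pi|$.
\end{proof}

\subsection{Hodge operations}
We use the following results of Saito \cite[\S\S4.2--4.5]{Sa}. Objects of $\MHM(Y)$ have finite length, and simple objects are pure with irreducible support. For a morphism $f$, the functor $f^*$ is left adjoint to $f_*$ and preserves upper bounds on weights. Proper direct image preserves purity. Finally,
\begin{equation}\label{eq:weights}
\Hom(A,B[i])=0\quad\text{if $A$ has weights $\leq w$, $B$ has weights $\geq w'$, and $w<w'+i$.}
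\end{equation}
For $U$ smooth of dimension $d$, the module $\QQ^H_U(d)[d]$ is pure of weight $-d$.

Let $\cA\subset\MHM(Y)$ be the Serre subcategory generated by the simple objects $L$ whose weight is at most $-\dim\supp L$.

\begin{lem}\label{lem:inj}
Let $Y$ be a smooth complex variety.
\begin{enumerate}[(1)]
\item Each module $[U]$ of \S\ref{sec:defHodge} lies in $\cA$.
\item Any direct sum of modules $\K(y)$ is injective in $\Ind\cA$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By resolution of singularities, the embedding of $U$ factors as $f\circ j'$. Here $f:\widetilde U\to Y$ is proper, $\widetilde U$ is smooth, and $j'$ is the inclusion of the complement of a simple normal crossings divisor. The module $j'_*\QQ^H_U(d)[d]$ is an iterated extension of modules $\QQ^H_D(d')[d']$, where $D$ is a closed stratum and $d'=\dim D$.

Since $[U]=\mathcal H^0f_*j'_*\QQ_U^H(d)[d]$, each constituent of $[U]$ is a constituent of some $\mathcal H^0f_*\QQ^H_D(d')[d']$. This module is pure of weight $-d'$, and its support has dimension at most $d'$. So it lies in $\cA$.

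(2) The category $\Ind\cA$ is locally noetherian, so direct sums of injectives are injective. By Baer's criterion and finiteness of length, it suffices to show that $\Ext^1(L,\K(y))=0$ for simple $L\in\cA$. Let $d=\dim\overline{\{y\}}$. Then
\[
\Ext^1(L,\K(y))=\varinjlim_U\Hom\bigl(i_U^*L,\ \QQ^H_U(d)[d][1]\bigr),
\]
where $U$ runs over the smooth affine dense open subsets of $\overline{\{y\}}$. If $y\notin\supp L$, then $i_U^*L=0$ for small $U$. Otherwise $d\leq\dim\supp L$, so $L$ has weight at most $-d$. Then $i_U^*L$ has weights at most $-d$, and the group vanishes by \eqref{eq:weights}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Consider $\mu_I$ on a summand of $\TS^I\ox\K^{\boxtimes I}$ labelled by a rational form. The integrals in \eqref{eq:mu} are rational numbers. So $\mu_I$ is a locally finite $\QQ$-linear combination of composites of external products, localization maps and residues. Hence it is a Hodge operation.

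Let $C=\TS^I\ox\K^{\boxtimes I}$, restricted to $V_I$. Its terms are direct sums of filtered colimits of modules $[U]$. Here $U$ is the intersection of a product $\prod_iU_i$ of smooth affine subvarieties of $X$ with an open set $\bigcap_ep_e^{-1}W_{T_e}$. By Lemma \ref{lem:inj}(1), $C$ is a complex in $\Ind\cA$.

Filter $\Hom^\bullet(C,\Delta_*\K)$ by the degree in $\K$. By Lemma \ref{lem:inj}(2), the cohomology of the graded pieces is
\[
\Hom_{\Ind\cA}\bigl(\mathcal H(C),\Delta_*\K^{-d}\bigr),\qquad 0\leq d\leq n .
\]
By Lemma \ref{lem:OS}, $\mathcal H(C)$ has finite length, and each simple constituent $L$ has support some $\Delta_\pi$. Every nonzero submodule of $\K(y)$ has support $\overline{\{y\}}$. So $L$ can map nontrivially to $\K(y)$, with $y\in\Delta$, only if $\Delta_\pi=\Delta$ and $y$ is its generic point. In that case $L\cong\Delta_*\QQ^H_X(n)[n]$, and the space of maps is $\QQ$. By Lemma \ref{lem:OS} there are at most $(k-1)!$ such constituents.

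Thus $\dim_\QQ H^\bullet(\cP_X^{\Hdg}(I))\leq(k-1)!$, and Proposition \ref{prop:lower} completes the proof.
\end{proof}

\subsection{Derived operations}\label{sec:der}
\begin{lem}\label{lem:RHom}
Let $M$ be a bounded complex of induced $\D_X$-modules, and let $M'$ be a bounded complex of $\D_X$-modules which are injective over $\cO_X$. Then $\Hom^\bullet_\D(\TS^I\ox M^{\boxtimes I},\Delta_*M')$ computes $\RHom_\D(Rj_*j^*M^{\boxtimes I},\Delta_*M')$.
\end{lem}

\begin{proof}
Put $Y=X^I$. We first check that if a $\D_X$-module $E$ is $\cO_X$-injective, then $\Delta_*E$ is $\cO_Y$-injective. By Kashiwara's theorem, $R\mathcal Hom_{\cO_Y}(\cO_\Delta,\Delta_*E)=E$. So for $y\in\Delta$, with residue field $\kk(y)$,
\[
\Ext^1_{\cO_{Y,y}}\bigl(\kk(y),(\Delta_*E)_y\bigr)=\Ext^1_{\cO_{X,y}}\bigl(\kk(y),E_y\bigr)=0 .
\]
The stalks at the other points vanish. Thus all first Bass numbers of $\Delta_*E$ are zero, which means that it is injective.

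The tensor product of a left $\D$-module with an induced module is induced. So the terms of $\TS^I\ox M^{\boxtimes I}$ have the form $G\ox\D_Y$, and
\begin{equation}\label{eq:extvanish}
\Ext^i_\D(G\ox\D_Y,\Delta_*E)=\Ext^i_\cO(G,\Delta_*E)=0\qquad(i>0).
\end{equation}
Since both complexes are bounded, the claim follows from Lemma \ref{lem:model}(2).
\end{proof}

A module induced from an injective $\cO$-module is $\cO$-injective, as one sees from the order filtration. So the lemma applies to $M=M'=\M$, and proves \eqref{eq:der}.

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Let $\cP[\varepsilon](I)$ be the fibre product of
\[
\cP^{ch}_X[\M](I)\xrightarrow{\ \varepsilon_*\ }\Hom_\D^\bullet(\TS^I\ox\M^{\boxtimes I},\Delta_*\K)\xleftarrow{\ \varepsilon^*\ }\cP^{ch}_X[\K](I).
\]
These complexes form a dg operad, which maps to both $\cP^{ch}_X[\M]$ and $\cP^{ch}_X[\K]$. The map $\varepsilon_*$ is a quasi-isomorphism by Lemma \ref{lem:RHom}. In each degree $\varepsilon$ has the $\cO$-linear section $m\mapsto m\ox1$, so its kernel is $\cO$-injective. By \eqref{eq:extvanish}, $\varepsilon_*$ is surjective.

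Hence $\cP[\varepsilon]\to\cP^{ch}_X[\K]$ is a surjective quasi-isomorphism. As $\Lie_\infty$ is cofibrant \cite{Hi,LV}, the structure of Theorem \ref{thm:flag} lifts through it. This gives $\Lie_\infty\to\cP_X^{\der}$. The map lands in $\tau_{\leq0}\cP_X^{\der}$, because $\Lie_\infty$ lives in degrees $\leq0$. The lifted brackets induce the same maps on cohomology sheaves as the original ones, so Proposition \ref{prop:lower} applies to them.

Now we compute \eqref{eq:der} using the resolution \eqref{eq:OS}. For a closed embedding $i:X\to Y'$ of smooth varieties, of codimension $c$, we have
\[
\RHom_\D(\K_{Y'},i_*\K)\simeq R\Gamma_{\dR}(X)[-2c],
\]
since de Rham complexes commute with direct images \cite{HTT}. For $Y'=\Delta_\pi$ we have $c=n(|\pi|-1)$. The shift in \eqref{eq:OS} contributes $[|\pi|-k]$, and passing from $\K$ to $\K[-1]$ contributes $[k-1]$. The filtration by $|\pi|$ therefore gives a spectral sequence converging to $H^\bullet(\cP^{\der}_X(I))$, with first page
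\[
\bigoplus_\pi A_\pi^\vee\ox_\kk H^\bullet_{\dR}(X)\bigl[-(2n-1)(|\pi|-1)\bigr].
\]
This vanishes in negative degrees. In degree zero only $|\pi|=1$ contributes, with dimension $(k-1)!$. Together with Proposition \ref{prop:lower}, this gives the quasi-isomorphism.

Each differential of the spectral sequence lowers $|\pi|$ by some $s\geq1$. It therefore raises the de Rham degree by $(2n-1)s+1\geq2n$. If $X$ is not proper, $H^i_{\dR}(X)=0$ for $i\geq2n$, and the spectral sequence degenerates. Formula \eqref{eq:poincare} now follows from the identity $\sum_\pi\dim A_\pi\,q^{|\pi|-1}=\prod_{\ell=1}^{k-1}(\ell+q)$.
\end{proof}

\begin{rem}
The projection $\tau_{\leq0}\cP_X^{\der}\to H^0(\cP_X^{\der})\cong\Lie$ is a surjective quasi-isomorphism. By cofibrancy, two maps $\Lie_\infty\to\cP^{\der}_X$ with cohomologous brackets are homotopic. So the structure on $\M[-1]$ is unique up to homotopy, given the class of its bracket.
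\end{rem}

\subsection{\'Etale coordinates}\label{sec:etale}
Let $z:X\to\Aff^n$ be \'etale, with the coordinate cover. For an edge $e=\{i,i'\}$ put $z_e^r=\pm(z^r_i-z^r_{i'})$. An intersection of \emph{hyperplanes} $\{z^r_e=0\}$ in $X^I$ is called a \emph{flat}. Flats are smooth and contain $\Delta$. We shrink $X^I$ to a neighbourhood $Y$ of $\Delta$ in which they are irreducible. The smallest flat is then $\Delta$.

\begin{lem}\label{lem:restrict}
The operation $\mu_I$ maps $\TS^I\ox(\omega_X[n])^{\boxtimes I}$ into $\Delta_*\omega_X[n]$. On this subcomplex, only maximal chains of flats contribute to \eqref{eq:mu}.
\end{lem}

\begin{proof}
For a flat $Z$ with generic point $\eta_Z$, let $\K^\circ(Z)\subset\K(\eta_Z)$ consist of the sections which are $\delta$-cycles away from the hyperplanes not containing $Z$. For $\kappa$ a regular form, the coefficients of $\Phi_F^*\alpha\cdot\kappa$ lie in $\K^\circ(Y)$.

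A section $s$ of $\K^\circ(Z)$ has residues only along flats $Z'$ of codimension one in $Z$. Away from the hyperplanes not containing $Z'$, the residue along $Z'$ is all of $\delta s$, and so it is a cycle there. Hence it lies in $\K^\circ(Z')$. By induction every contributing flag is a chain of flats, which has to end at $\Delta$. Finally $\K^\circ(\Delta)=\Delta_*\omega_X[n]$.
\end{proof}

Call a $\D_Y$-module $E$ \emph{special} if it has a submodule $E'$ with two properties: $E/E'$ is a direct sum of copies of the simple module $\Delta_*\omega_X$, and no nonzero subquotient of $E'$ is supported on $\Delta$. Then $E'$ is the largest submodule with the second property, and
\[
\Hom(E,\Delta_*\omega_X)=\Hom(E/E',\Delta_*\omega_X).
\]
Direct sums of special modules are special. A submodule $L\subset E$ is special with $L'=L\cap E'$, and $E/L$ is special with $(E/L)'$ the image of $E'$. So $E\mapsto E/E'$ is an exact functor to semisimple modules. It follows that $\Hom(-,\Delta_*\omega_X)$ \emph{is exact on special modules}.

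\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
First apply \eqref{eq:OS} to the curve $\Aff^1$. Every graded piece for the filtration by $|\pi|$ has its cohomology in degree $-k$. So $j_*j^*\omega_{(\Aff^1)^I}$ has a filtration whose graded pieces are sums of direct images of the $\omega_{\Delta_\pi}$. The small diagonal occurs only in the top quotient.

Take the external product of $n$ copies of this module, and pull it back along the \'etale map $Y\to(\Aff^n)^I$. We obtain $\omega_Y[1/\prod_{e,r}z^r_e]$, filtered by sums of direct images of canonical sheaves of flats. These direct images are simple, and $\Delta$ occurs only in the top quotient. So this module is special.

By Lemma \ref{lem:model}(1), the terms of $C=\TS^I\ox(\omega_X[n])^{\boxtimes I}$ are direct sums of its submodules, and hence are special. Up to a shift, therefore,
\[
H^\bullet\bigl(\cP^{ch}_X[\omega\sh_X](I)\bigr)=\Hom_\D\bigl(\mathcal H(C),\Delta_*\omega_X\bigr).
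\]
Since $X$ is geometrically connected, $\omega_X$ has endomorphism ring $\kk$. By Lemma \ref{lem:OS} the right side thus has dimension at most $(k-1)!$. Lemma \ref{lem:restrict} and Proposition \ref{prop:lower} finish the proof.
\end{proof}

\section{Examples}

\subsection{The operations on $\Aff^n$}
On $\omega\sh_{\Aff^n}$, the flags in \eqref{eq:mu} are the maximal chains of flats. Such a chain is a sequence of $N=n(k-1)$ steps. Each step merges two clusters of points in one coordinate direction, and $\delta_a$ is the $\D$-module residue in that coordinate. Each term of $\mu_I$ is an integral over a cube of dimension $n(k-1)-1$.

For $k=2$ the chains are the $n!$ orderings of the directions. The maps $\Phi_F$ parametrize the top simplices of the barycentric subdivision of the $(n-1)$-simplex. Both the orientation of such a simplex and the iterated residue change by the sign of the ordering. So, up to an overall sign, $\mu_2$ is the integral over the whole simplex of the $n$-fold residue. This is the bracket of \cite{FGY}.

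For $n=2$ each simplex is an interval, and \eqref{eq:recursion} can be solved. Suppose $z^r_e$ vanishes along the flag before the other coordinate of $e$ does. Then
\[
u^r_e=\tfrac12\prod_a(1-t_a),
\]
the product being over those $a$ such that $z_e^r$ vanishes at $y_a$ and the other coordinate does not. This gives every $\mu_I$ on $\Aff^2$ in closed form. By \cite[\S9.1]{FGY} the ternary operation on $\Aff^2$ is determined by the bracket. So up to sign conventions, ours is the one computed there.

\subsection{A cover with extra homology}\label{sec:counter}
Let $X=\Aff^4$. Put $w^r=z_1^r-z_2^r$ and $q=w^1w^4-w^2w^3$. Take the cover consisting of $W_r=\{w^r\neq0\}$, for $1\leq r\leq4$, together with $W_5=\{q\neq0\}$.

\begin{prop}
For this cover, $H^3\bigl(\cP^{ch}_X[\omega\sh_X](2)\bigr)\neq0$. In particular $\cP^{ch}_X[\omega\sh_X]$ is not quasi-isomorphic to $\Lie_\infty$.
\end{prop}

\begin{proof}
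Use coordinates $z_2$ and $w$ on $X^2$. Then $\Delta_*\omega_X=\omega_X\boxtimes\kk[\lambda]$, where $\partial_{w^r}$ acts by $\lambda^r$ and $w^r$ acts by $\partial/\partial\lambda^r$.

For a top form $\eta$ on $\{q\neq0\}=GL_2$, let $\langle\eta\rangle$ be its class in $H^4_{\dR}(GL_2)\cong\kk$. Put
\[
\varphi_0(\eta)=\sum_{m\in\mathbb Z_{\geq0}^4}\frac{\lambda^m}{m!}\,\langle w^m\eta\rangle .
\]
The sum is finite, since a homogeneous form of nonzero degree is exact. Integration by parts shows that $\varphi_0$ is $\D$-linear. So $\varphi=\id\boxtimes\varphi_0$ is a nonzero map $\omega_{X^2}[1/q]\to\Delta_*\omega_X$.

In contrast, for $r\leq4$ every map $\omega_{X^2}[1/(qw^r)]\to\Delta_*\omega_X$ is zero. Indeed a nonzero map would be surjective, and would stay surjective modulo total $w$-derivatives. Modulo these derivatives the target becomes $\omega_X$. The source becomes zero, because $\{qw^r\neq0\}\cong\mathbb G_m^2\times\Aff^2$ has $H^4_{\dR}=0$.

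Define a binary operation $\psi$ by evaluating a $0$-form at the fifth vertex of $\triangle_R$ and then applying $\varphi$. It is closed, and has degree $3$ as an operation on $\omega\sh_X$. Suppose that $\psi=\chi\circ\dd_\TS$. The form $\beta_r=u^r\dd u^5-u^5\dd u^r$ vanishes on the faces $u^r=0$ and $u^5=0$. So $\eta\mapsto\chi(\beta_r\,\eta)$ is a $\D$-linear map defined on all of $\omega_{X^2}[1/(qw^r)]$, and is therefore zero. But $\sum_{r=1}^4\beta_r=\dd u^5$. For $\eta\in\omega_{X^2}[1/q]$ we find
\[
\varphi(\eta)=\psi(u^5\eta)=\chi(\dd u^5\,\eta)=\sum_{r=1}^4\chi(\beta_r\,\eta)=0,
\]
which is a contradiction.
\end{proof}

Over $\CC$, the functional $\langle-\rangle$ detects $H^4(GL_2)=\QQ(-3)$, whereas iterated residues detect copies of $\QQ(-4)$. This is why the extra class does not appear among the Hodge operations.

\appendix
\section{Conventions for Cousin complexes}\label{app}

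For the $\cO$-module statements in (K1) see \cite[Chapters IV--VI]{Ha}. The $\D$-module structures come from the functoriality of local cohomology. We recall why (K2) and (K3) hold at the level of complexes, signs included.

Let $A$ be a bounded complex of $\D_Y$-modules such that every local section of $A^{-d}$ is supported in dimension at most $d$. If $d'>d$, then $\K_Y^{-d'}$ is the derived direct image of its restriction to the complement of any closed subset of dimension at most $d$. Writing $A^{-d}$ as the union of its coherent submodules, we get $\RHom_\D(A^{-d},\K_Y^{-d'})=0$.

The group $\Ext^i_\D(A^{-d},\K_Y^{-d'})$ contributes to $\RHom_\D(A,\K_Y)$ in degree $i+d-d'$. So nothing appears in negative degrees, and in degree zero only $i=0$, $d=d'$ appears. It follows that each morphism $A\to\K_Y$ in the derived category is represented by a unique chain map.

Apply this to the trace $i_*\omega_{Y'}[\dim Y']\to\omega_Y[\dim Y]$ and to the K\"unneth isomorphism for shifted canonical sheaves. We obtain the chain maps in (K2) and (K3). By uniqueness, they inherit associativity, graded commutativity and mutual compatibility from the derived category. The map in (K2) is Kashiwara's isomorphism on each $\K(y)$. Lastly, $\K(y)\boxtimes\K(y')$ is supported on $\overline{\{y\}}\times\overline{\{y'\}}$. For degree reasons it maps to the summands at the generic points of that product, and these project to $y$ and $y'$.

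\end{document}
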